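\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\cv}{\geq_{\mathrm{cv}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Risk Aversion and Insurance Propensity without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that propensity to partial insurance is equivalent to Rothschild--Stiglitz risk aversion for every transitive and law-invariant preference, continuous or not. The result holds for bounded payoffs, for payoffs with all moments, and for arbitrary payoffs, including those without a mean. It rests on the converse of a classical inequality: every increase in risk is, in distribution, the effect of replacing a single insurance policy by an equally distributed payoff. We determine exactly the payoff spaces on which the weak and the strong characterizations both hold without continuity, prove that continuity cannot be dropped when only proportional and deductible-limit policies are offered, and remove it from the comparative characterization of Ross risk aversion.
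\end{abstract}

Maccheroni, Marinacci, Wang, and Wu (2025, henceforth MMWW) propose to read risk attitudes off insurance choices. An agent who faces a risk $w$ is offered an insurance policy $f$ for it and another payoff $g$ with the same distribution as $f$. She is propense to insurance when
\begin{equation}\label{eq:prop}
w+f\succsim w+g.
\end{equation}
MMWW prove that propensity to full insurance is equivalent to weak risk aversion for all transitive and law-invariant preferences. They also prove that propensity to partial insurance is equivalent to the strong risk aversion of Rothschild and Stiglitz (1970), but only for \emph{continuous} preferences. Their argument approximates an increase in risk by longer and longer chains of elementary spreads, and then passes to the limit. C\^ot\'e, Wang, and Wu (2025) show that one proportional contract suffices, again under continuity. The assumption is restrictive. For instance, it excludes the agent who ranks bounded payoffs by their worst outcome, although she is strongly risk averse.

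Our main result, Theorem \ref{th:strong}, removes it. For every transitive and law-invariant preference, strong risk aversion is equivalent to propensity to indemnity-schedule insurance, to contingency-schedule insurance, and to hedging. It is enough to test policies under which both the reimbursement and the retained loss increase with the loss. The theorem covers the two payoff spaces of MMWW. It also covers the space of all random variables, and so the payoffs with infinite mean that they leave for future study.

The reason is that no approximation is needed. It is classical that $w+f$ is less risky than $w+g$ in (\ref{eq:prop}). Theorem \ref{th:rep} proves the converse. Whenever $x$ is less risky than $y$, there are a risk $w$, a policy $f$ for it, and a payoff $g$ such that
\begin{equation}\label{eq:rep}
f\eqd g,\qquad w+f\eqd x,\qquad w+g\eqd y.
\end{equation}
No moment condition is required. If $y$ is bounded, the range of $f$ need not be wider than that of $y$, and this bound is optimal. For unbounded payoffs the policy in (\ref{eq:rep}) may be forced to have very heavy tails, but Theorem \ref{th:two} shows that two comparisons in succession cost at most one moment.

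We then ask how far these results can go. Theorem \ref{th:weak} shows that the weak characterization holds without continuity exactly on the payoff spaces that are closed under size-biasing, and these are the spaces of our main theorem. On $\Ls^p$ both characterizations fail. For proportional and deductible-limit policies, continuity can be weakened but cannot be dropped, even for bounded payoffs. Finally, we remove continuity from the characterization of the comparative notion of Ross (1981).

When $x$ is constant, (\ref{eq:rep}) writes a centered risk as a difference of two equally distributed ones. That case is known. It is Lemma 1 of MMWW, for which Whitmeyer (2026) gives an explicit formula. In ergodic theory it goes back to Kwapie\'n (1984), whose proof was completed by Ber, Borst, and Sukochev (2019). Adams and Rosenblatt (2019) treat unbounded and nonintegrable functions, and show that one moment must in general be lost. To our knowledge, the representation of an arbitrary pair $(x,y)$ is new, even for bounded payoffs. C\^ot\'e and Wang (2025) study the convex order without means and prove that the classical inequality survives there. C\^ot\'e, Hu, and Wang (2026) extend Strassen's theorem to that setting and decompose ordered laws into integrable pieces. We need pieces that are also bounded and arranged in order, and we obtain them from the shadows of Beiglb\"ock and Juillet (2016).

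\section{Preliminaries}

\subsection{Risk setting}

As in MMWW, the probability space $(S,\Sigma,P)$ is either nonatomic or generated by finitely many equally likely cells. We call the latter the \emph{finite case}. Almost surely equal variables are identified, and `increasing' is meant weakly. We write $\Ls^0$ for the space of all random variables, $\mathcal{M}^\infty$ for those with all moments, $q_h$ for the left quantile function of $h$, and $\osc h=\operatorname{ess\,sup}h-\operatorname{ess\,inf}h$.

A \emph{domain} is a vector space $\F\subseteq\Ls^0$ that contains the constants, and that contains $h$ whenever $|h|\le|k|$ or $h\eqd k$ for some $k\in\F$. If $P$ is nonatomic and $0<\E|h|<\infty$, a \emph{size-biased version} of $h$ is a variable $h^*$ with
\[
P(h^*>t)=\frac{\E[\,|h|;\,|h|>t\,]}{\E|h|}\qquad\forall t\ge0.
\]

\begin{definition}
A domain $\F$ is \emph{stable} when $h^*\in\F$ for all $h\in\F$ with $0<\E|h|<\infty$. In the finite case the only domain is $\Ls^0$, and we count it as stable.
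\end{definition}

The spaces $\Ls^\infty$ and $\mathcal{M}^\infty$ of MMWW are stable. So are $\Ls^0$, the sub-Gaussian payoffs, and the payoffs with some exponential moment. For nonatomic $P$ and $1\le p<\infty$, the space $\Ls^p$ is not stable, because $h^*\in\Ls^p$ requires $h\in\Ls^{p+1}$.

\subsection{Risk preferences and classical attitudes}

A \emph{risk preference} on a domain $\F$ is a transitive relation $\succsim$ such that $x\eqd y$ implies $x\sim y$. It is \emph{monotone} if $x+c\succ x$ for all $x\in\F$ and all constants $c>0$.

For $x,y\in\Ls^0$, write $x\cv y$ when $\E[\varphi(x)]\le\E[\varphi(y)]$ for all convex $\varphi:\R\to[0,\infty)$, infinite values being allowed. Each such $\varphi$ is a nonnegative constant plus a positive mixture of the functions $(\cdot-t)^+$ and $(t-\cdot)^+$. Thus $x\cv y$ means that
\begin{equation}\label{eq:order}
\E(x-t)^+\le\E(y-t)^+\quad\text{and}\quad\E(t-x)^+\le\E(t-y)^+\qquad\forall t\in\R.
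\end{equation}
On $\Ls^1$ this is the usual concave order. On $\Ls^0$ it is the reverse of the convex order of C\^ot\'e and Wang (2025, Theorem 1).

\begin{definition}
A risk preference on $\F$ is \emph{strongly risk averse} when $x\cv y$ implies $x\succsim y$ for all $x,y\in\F$. It is \emph{weakly risk averse} when this implication holds for constant $x$.
\end{definition}

For integrable $y$, weak risk aversion is the familiar requirement $\E[y]\succsim y$.

\section{Absolute attitudes}

\subsection{Insurance contracts and attitudes}

\begin{definition}
Given a risk $w$, a payoff $f$ is:
\begin{itemize}
\item[(i)] a \emph{full insurance} if $f=-w-\pi$ for some $\pi\in\R$;
\item[(ii)] a \emph{proportional insurance} if $f=-\alpha w-\pi$, with $\alpha\in(0,1]$ and $\pi\in\R$;
\item[(iii)] a \emph{deductible-limit insurance} if $f=\min\{(-w-\delta)^+,\lambda\}-\pi$, with $\lambda\ge0$ and $\delta,\pi\in\R$;
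\item[(iv)] a \emph{no-sabotage insurance} if $f=I(-w)$, where both $I(t)$ and $t-I(t)$ are increasing on $\R$;
\item[(v)] an \emph{indemnity-schedule insurance} if $f=I(-w)$, with $I$ increasing on the image of $-w$;
\item[(vi)] a \emph{contingency-schedule insurance} if $w(s)<w(s')$ implies $f(s)\ge f(s')$ for almost all pairs of states $(s,s')$.
\end{itemize}
It is a \emph{better hedge} than $g$, written $f\trianglerighteq_w g$, if $f\eqd g$ and $P(w\le c,f\le t)\le P(w\le c,g\le t)$ for all $c,t\in\R$.
\end{definition}

All these notions are from MMWW except (iv), a standard condition that removes the incentive to misreport losses (Huberman, Mayers, and Smith, 1983). The classes (i)--(iii) are contained in (iv), which is contained in (v), which is contained in (vi). Moreover, if $f$ satisfies (vi) and $g\eqd f$, then $f\trianglerighteq_w g$.\footnote{This is part of Proposition 1 of MMWW, and it needs no moments. Under (vi), one of the events $\{w\le c,f\le t\}$ and $\{w>c,f>t\}$ is null. The difference of their probabilities depends only on the marginals, so the first probability is as small as the marginals allow.}

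A risk preference on $\F$ is \emph{propense} to one of these kinds of insurance when (\ref{eq:prop}) holds for all $w,f,g\in\F$ such that $f$ is an insurance of that kind for $w$ and $g\eqd f$. It is \emph{propense to hedging} when (\ref{eq:prop}) holds for all $w,f,g\in\F$ with $f\trianglerighteq_w g$.

\subsection{Weak risk aversion}

We begin by finding the exact scope of Theorem 1 of MMWW.

\begin{theorem}\label{th:weak}
The following properties are equivalent for a domain $\F$:
\begin{itemize}
\item[(i)] $\F$ is stable;
\item[(ii)] a risk preference on $\F$ is weakly risk averse if and only if it is propense to full insurance.
\end{itemize}
\end{theorem}

The role of size-biasing is easy to see. Suppose that $g\eqd f$ and that $g-f$ is bounded below. Every level must be crossed upward, from $f$ to $g$, as often as downward. A rare large gain must therefore be undone by many small losses, in number proportional to its size.

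\subsection{Strong risk aversion}

On the same domains, the strong characterization needs no further assumption either.

\begin{theorem}\label{th:strong}
The following properties are equivalent for a risk preference on a stable domain, and in particular on $\Ls^\infty$, $\mathcal{M}^\infty$, or $\Ls^0$:
\begin{itemize}
\item[(i)] strong risk aversion;
\item[(ii)] propensity to no-sabotage insurance;
\item[(iii)] propensity to indemnity-schedule insurance;
\item[(iv)] propensity to contingency-schedule insurance;
\item[(v)] propensity to hedging.
\end{itemize}
\end{theorem}

Theorem 3 of MMWW gives the equivalence of (i), (iii), (iv), and (v) for continuous preferences on $\Ls^\infty$ and $\mathcal{M}^\infty$. Our result comes from two facts that do not involve preferences. Call $(w,f,g)$ an \emph{insurance comparison for} $(x,y)$ if (\ref{eq:rep}) holds and $f$ is a no-sabotage insurance for $w$.

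\begin{theorem}\label{th:rep}
The following properties are equivalent for $x,y\in\Ls^0$:
\begin{itemize}
\item[(i)] $x\cv y$;
\item[(ii)] there is an insurance comparison for $(x,y)$;
\item[(iii)] there are $w,f,g\in\Ls^0$ that satisfy (\ref{eq:rep}) and $f\trianglerighteq_w g$.
\end{itemize}
If they hold and $y$ is bounded, the comparison in (ii) can be chosen bounded, with $\osc f\le\osc y$.
\end{theorem}

The last bound cannot be multiplied by a constant smaller than one. If $x=0$ and $y$ is centered with values $-\varepsilon$ and $1$, then $g-f\eqd y$. This forces $\osc f\ge1$, while $\osc y=1+\varepsilon$.

The main idea is already present in the finite case, where $x$ and $y$ are vectors.

\begin{lemma}\label{lm:finite}
Let $a,b\in\R^n$ be increasing, with $\sum_{i\le k}a_i\ge\sum_{i\le k}b_i$ for all $k$ and with equality for $k=n$. There is an increasing $\xi\in\R^n$ such that $\xi+a-b$ is a permutation of $\xi$ and $\xi_n-\xi_1\le b_n-b_1$.
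\end{lemma}

\begin{proof}
Let ${}^\uparrow$ denote increasing rearrangement, which is nonexpansive in the maximum norm. For $\theta\in(0,1)$, the contraction $\xi\mapsto(\theta\xi+a-b)^\uparrow$ has a fixed point $\xi$. This vector is increasing, and $\eta=\theta\xi+a-b$ is a permutation of it. Summing the coordinates gives $\sum_i\xi_i=0$.

Suppose that $\xi_k<\xi_{k+1}$. We claim that $\eta_i\ge\xi_{k+1}$ and $\eta_{i+1}\le\xi_k$ for some $i$. If not, the $k$ smallest coordinates of $\eta$ come first, and
\[
\sum_{i\le k}\xi_i=\sum_{i\le k}\eta_i\ge\theta\sum_{i\le k}\xi_i.
\]
Then $\sum_{i\le k}\xi_i\ge0$, which is impossible for a nonconstant increasing vector with zero sum.

Hence every gap of $\xi$ is covered by an interval $[\eta_{i+1},\eta_i]$ with $\eta_i>\eta_{i+1}$. Since $\eta+b=\theta\xi+a$ is increasing, $\eta_i-\eta_{i+1}\le b_{i+1}-b_i$. Therefore
\[
\xi_n-\xi_1\le\sum_{i<n}(\eta_i-\eta_{i+1})^+\le b_n-b_1.
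\]
The fixed points are thus bounded uniformly in $\theta$. Any limit point as $\theta\uparrow1$ has the required properties.
\end{proof}

The comparison for $(a,b)$ is
\begin{equation}\label{eq:triple}
w=a+\xi,\qquad f=-\xi,\qquad g=-(\xi+a-b).
\end{equation}
Indeed, $g\eqd f$, $w+f=a$, and $w+g=b$. Since $a$ and $\xi$ both increase, $\xi$ is an increasing $1$-Lipschitz function of $w$. Such a function extends to $\R$, so $f$ is a no-sabotage insurance for $w$.

The bound in Lemma \ref{lm:finite} does not depend on $n$, and this settles the bounded case. For unbounded payoffs we also have to keep the comparison inside the domain.

\begin{theorem}\label{th:two}
Let $P$ be nonatomic, $y\in\Ls^1$, and $x\cv y$. There are a payoff $z$ and insurance comparisons for $(x,z)$ and for $(z,y)$ whose policies both satisfy
\begin{equation}\label{eq:tail}
P(|f|>32t)\le8\,\E[\,|y|;\,|y|>t\,]\qquad\forall t\ge1.
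\end{equation}
If $x$ and $y$ belong to a stable domain, so do $z$ and all the terms of both comparisons.
\end{theorem}

In particular, $y\in\Ls^{p+1}$ gives policies in $\Ls^p$. The main theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{th:strong}]
By Theorem \ref{th:rep}, (i) implies (v). The inclusions among contracts give (v) $\Rightarrow$ (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii). Assume (ii), and let $x\cv y$ in the stable domain $\F$. If $\F=\Ls^0$, Theorem \ref{th:rep} gives $x\sim w+f\succsim w+g\sim y$. Otherwise $P$ is nonatomic and $\F\subseteq\Ls^1$, by Lemma \ref{lm:domain} below. Theorem \ref{th:two} then gives $x\succsim z\succsim y$.
\end{proof}

The extension to infinite means has a price.

\begin{corollary}
If $P$ is nonatomic, no monotone risk preference on $\Ls^0$ is propense to no-sabotage insurance.
\end{corollary}

\begin{proof}
If $\E[y^-]=\infty$, then $y\cv y+1$ by (\ref{eq:order}). Propensity thus requires $y\succsim y+1$.
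\end{proof}

\subsection{Limits of the equivalence}

In this subsection $P$ is nonatomic. Theorem 2 of MMWW, which uses only proportional or only deductible-limit policies, cannot be freed from continuity. On $\Ls^\infty$, however, their continuity under bounded almost sure convergence can be weakened to continuity under uniform convergence.\footnote{He, Liu, and Wang (2026) use the uniform topology in a similar way to relate risk aversion to diversification.}

\begin{proposition}\label{pr:simple}
\begin{itemize}
\item[(i)] On every domain $\F\subseteq\Ls^1$ there is a complete and monotone risk preference that is propense to proportional and to deductible-limit insurance, but is not strongly risk averse.
\item[(ii)] A risk preference on $\Ls^\infty$ that is preserved under uniform limits is strongly risk averse if it is propense to either of these two kinds of insurance.
\end{itemize}
\end{proposition}

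The preference in (i) is propense to all no-sabotage schedules with finitely many linear pieces. The next two results concern the domain and the number of comparisons.

\begin{proposition}\label{pr:Lp}
For $1\le p<\infty$, there is a complete and monotone risk preference on $\Ls^p$ that is propense to hedging but is not even weakly risk averse.
\end{proposition}

\begin{proposition}\label{pr:one}
There are $x\cv y$ in $\mathcal{M}^\infty$ such that no insurance comparison for $(x,y)$ has an integrable policy.
\end{proposition}

So the two comparisons of Theorem \ref{th:two} cannot be reduced to one.

\section{Comparative attitudes}

Following MMWW, a risk preference is \emph{secular} if for all $x,y\in\F$ there is a number $\rho(y,x)$ with $y\sim x-\rho(y,x)$. Under monotonicity this number is unique, and it depends only on the laws of $x$ and $y$. Agent B is \emph{strongly more risk averse} than agent A (Ross, 1981) if $x\cv y$ implies $\rho_\rB(y,x)\ge\rho_\rA(y,x)$. Comparative propensity to a kind of insurance, or to hedging, is defined by replacing (\ref{eq:prop}) with
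\[
\rho_\rB(w+g,w+f)\ge\rho_\rA(w+g,w+f).
\]
The next result removes continuity from the corresponding parts of Theorem 5 of MMWW.

\begin{theorem}\label{th:comp}
The following properties are equivalent for two monotone and secular risk preferences on a stable domain:
\begin{itemize}
\item[(i)] $\rB$ is strongly more risk averse than $\rA$;
\item[(ii)] $\rB$ is more propense to no-sabotage insurance than $\rA$;
\item[(iii)] $\rB$ is more propense to indemnity-schedule insurance than $\rA$;
\item[(iv)] $\rB$ is more propense to contingency-schedule insurance than $\rA$;
\item[(v)] $\rB$ is more propense to hedging than $\rA$.
\end{itemize}
\end{theorem}

\section{Conclusion}

Up to equality in distribution, the concave order consists exactly of the comparisons between an insurance policy and an equally distributed alternative. Strong risk aversion, like weak risk aversion, can therefore be characterized through insurance choices using only transitivity and law invariance. By Theorems \ref{th:weak} and \ref{th:strong}, the two characterizations hold together if and only if the domain is stable. We have not determined all the domains on which the strong one holds by itself, although Proposition \ref{pr:Lp} excludes $\Ls^p$ for $1\le p<\infty$.

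\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

\section{Outlines of the proofs of Theorems \ref{th:rep} and \ref{th:two}}

The bounded case of Theorem \ref{th:rep} follows from Lemma \ref{lm:finite} by Helly's theorem. In general, we cut the quantile function of $x$ into consecutive pieces and assign to each a bounded part of the law of $y$. We solve these bounded problems and stack the solutions so that $\xi$ stays increasing.

The resulting policy can be large when a small loss has to balance a very large gain, or vice versa. For Theorem \ref{th:two} we separate the two scales. The first comparison makes only moves of size at most $2$. The second makes only moves of size zero or at least $1$.

\section{Proofs and related analysis}

\subsection{Preamble}

Unless the finite case is mentioned, $P$ is nonatomic and $v$ is uniform on $(0,1)$. Every law is then available on $S$, so couplings may be built on an auxiliary space. We use three known results.

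\emph{Quantiles.} For integrable payoffs, $x\cv y$ if and only if $\int_0^uq_x\ge\int_0^uq_y$ for all $u\in[0,1]$, with equality at $u=1$ (Shaked and Shanthikumar, 2007, Theorem 3.A.5).

\emph{Two-point martingales.} To \emph{split} a point of $[\ell,r]$ onto $\{\ell,r\}$ is to replace it by a variable with values in $\{\ell,r\}$ whose mean is that point. A centered law $\kappa$ with $m=\int t^+\kappa(dt)>0$ is obtained by drawing $(\ell,r)$ from
\begin{equation}\label{eq:twopoint}
\kappa(\{0\})\,\delta_{(0,0)}+m^{-1}(r-\ell)\,1_{\{\ell<0<r\}}\,\kappa(d\ell)\kappa(dr)
\end{equation}
and splitting $0$ onto $\{\ell,r\}$ (Kallenberg, 2002, Lemma 14.4). By Strassen (1965), integrable $x\cv y$ have copies with $\E[y\mid x]=x$. Applying (\ref{eq:twopoint}) to the conditional law of $y-x$ gives random endpoints $\ell\le x\le r$ such that splitting $x$ onto $\{\ell,r\}$ produces the law of $y$.

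\emph{Shadows.} For finite measures on $\R$, write $\alpha\preceq\beta$ if $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for all convex $\varphi\ge0$. It suffices to test the constant $1$ and the functions in (\ref{eq:order}). Let $\alpha\preceq\beta$ have compact support. Among the measures $\sigma\le\beta$ that have the same mass as $\alpha$ and satisfy $\alpha\preceq\sigma$, there is a unique $\preceq$-least one, the shadow $\mathsf{S}^\beta(\alpha)$. If $\alpha=\alpha_1+\alpha_2$, then $\alpha_2\preceq\beta-\mathsf{S}^\beta(\alpha_1)$ and
\begin{equation}\label{eq:shadow}
\mathsf{S}^\beta(\alpha)=\mathsf{S}^\beta(\alpha_1)+\mathsf{S}^{\beta-\mathsf{S}^\beta(\alpha_1)}(\alpha_2)
\end{equation}
(Beiglb\"ock and Juillet, 2016, Lemma 4.6 and Theorem 4.8).

We also need two elementary lemmas.

\begin{lemma}\label{lm:domain}
Let $\F$ be a domain.
\begin{itemize}
\item[(i)] If $k\in\F$ and, for some $C>0$, $P(|h|>Ct)\le C\,P(|k|>t)$ for all large $t$, then $h\in\F$.
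\item[(ii)] If $\F$ is stable, then either $\F\subseteq\Ls^1$ or $\F=\Ls^0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let the inequality hold for $t\ge t_0\ge0$. Take an integer $N\ge C$, a partition into equally likely events $A_1,\dots,A_N$, and a copy $h'$ of $(|h|/C-t_0)^+$ independent of the partition. Then $P(h'1_{A_i}>t)\le P(|k|>t)$ for all $t\ge0$. Hence $q_{h'1_{A_i}}(v)\le q_{|k|}(v)$, so $h'1_{A_i}\in\F$. Summing gives $h'\in\F$, and so $h\in\F$.

(ii) Suppose that $0\le k\in\F$ has infinite mean, and let $h\in\Ls^0$. Choose $0<c_n\uparrow\infty$ with $P(|h|>c_n)\le2^{-n}$ and $\E[k;c_n<k\le c_{n+1}]\ge1$, for $n\ge1$. Choose events $A_n\subseteq\{c_n<k\le c_{n+1}\}$ with $\E[k;A_n]=2^{-n}$. The payoff $k_0=k1_{\bigcup_nA_n}$ is in $\F$ and has mean one. For $c_n\le t<c_{n+1}$ we have $P(k_0^*>t)\ge2^{-n}\ge P(|h|>t)$. By stability and (i), $h\in\F$.
\end{proof}

\begin{lemma}\label{lm:flux}
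If $\xi\eqd\eta$, then $\E(\xi-\eta)^+=\E(\eta-\xi)^+$ in $[0,\infty]$. If also $\eta\le\xi+c$ for a constant $c\ge0$, then
\[
\E(\xi-\eta-2t)^+\le c\,P(|\xi|>t-c)\qquad\forall t\ge0.
\]
\end{lemma}

\begin{proof}
For the first claim, integrate the identity $P(\eta\le r<\xi)=P(\xi\le r<\eta)$ over $r\in\R$. Now apply that claim to $\psi(\xi)$ and $\psi(\eta)$, where $\psi(r)=\sgn(r)(|r|-t)^+$. We have $\psi(\xi)-\psi(\eta)\ge\xi-\eta-2t$ and $(\psi(\eta)-\psi(\xi))^+\le c1_{\{|\xi|>t-c\}}$.
\end{proof}

\subsection{The construction}

\begin{lemma}\label{lm:bounded}
Let $a,b$ be bounded increasing functions on a bounded interval $J$. Suppose that $a\cv b$ under the uniform law on $J$. There is an increasing $\xi:J\to[0,\osc b]$ such that $\xi+a-b\eqd\xi$ under that law.
\end{lemma}

\begin{proof}
Let $a^n,b^n$ be the averages of $a,b$ over the cells of the partition of $J$ into $n$ equal intervals. They satisfy the hypothesis of Lemma \ref{lm:finite} and converge to $a,b$ almost everywhere. After adding a constant, that lemma gives increasing step functions $\xi^n:J\to[0,\osc b]$ with $\xi^n+a^n-b^n\eqd\xi^n$. By Helly's theorem, a subsequence converges pointwise to an increasing $\xi$. Equality in distribution passes to the limit.
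\end{proof}

Now let $x,y\in\Ls^0$ have laws $\mu,\nu$. For $\tau\in[0,1/2]$, let $\mu_\tau$ be the image under $q_x$ of Lebesgue measure on $(\tau,1-\tau)$. Let $\nu_n$ be the restriction of $\nu$ to $[-2^n,2^n]$. Define
\[
\tau_n=\tau_n(x,y)=\min\{\tau\in[0,1/2]:\mu_\tau\preceq\nu_n\},\qquad n\ge1.
\]
The minimum exists, by monotone convergence and because $\mu_{1/2}=0$. The sequence $\tau_n$ is decreasing.

\begin{lemma}\label{lm:stack}
If $\tau_n\to0$, there is an insurance comparison for $(x,y)$ with $P(|f|>2^{n+2})\le2\tau_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The relation $\mu_{\tau_n}\preceq\nu_n$ implies that $\mu_{\tau_n}$ is carried by $[-2^n,2^n]$, as one sees by testing with $(|\cdot|-2^n)^+$. Put $\sigma_n=\mathsf{S}^{\nu_n}(\mu_{\tau_n})$, $\tau_0=1/2$, and $\sigma_0=0$. We claim that
\begin{equation}\label{eq:consistent}
\mathsf{S}^{\nu_n}(\mu_{\tau_{n-1}})=\sigma_{n-1}.
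\end{equation}
This is trivial for $n=1$. For $n\ge2$, the left-hand side is $\preceq\sigma_{n-1}$ by minimality. It is therefore carried by $[-2^{n-1},2^{n-1}]$, and so it is at most $\nu_{n-1}$. The minimality of $\sigma_{n-1}$ gives (\ref{eq:consistent}).

Let $J_n^-=(\tau_n,\tau_{n-1})$ and $J_n^+=(1-\tau_{n-1},1-\tau_n)$. These intervals partition $(0,1)$ up to a countable set, which we discard. Let $\alpha_n^\pm$ be the image under $q_x$ of Lebesgue measure on $J_n^\pm$, so that $\mu_{\tau_n}=\mu_{\tau_{n-1}}+\alpha_n^-+\alpha_n^+$. By (\ref{eq:consistent}) and two applications of (\ref{eq:shadow}),
\[
\sigma_n=\sigma_{n-1}+\beta_n^-+\beta_n^+,
\]
where $\beta_n^\pm$ has the same mass as $\alpha_n^\pm$, is carried by $[-2^n,2^n]$, and satisfies $\alpha_n^\pm\preceq\beta_n^\pm$. The sum of all the $\beta_n^\pm$ is at most $\nu$ and has mass one. Hence it equals $\nu$.

Put $a=q_x$. On each nonempty $J_n^\pm$, let $b$ be an increasing function that sends Lebesgue measure to $\beta_n^\pm$. Then $b(v)\eqd y$. Lemma \ref{lm:bounded} gives on $J_n^\pm$ an increasing $\xi$, with values in $[0,2^{n+1}]$, such that $\xi+a-b$ and $\xi$ are equally distributed on that interval. Add constants so that
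\[
2^{n+1}\le\xi\le2^{n+2}\ \text{ on }J_n^+,\qquad-2^{n+2}\le\xi\le-2^{n+1}\ \text{ on }J_n^-.
\]
Then $\xi$ is increasing on the union of the intervals, and $\xi+a-b\eqd\xi$ on $(0,1)$. Formula (\ref{eq:triple}), evaluated at $v$, is the required comparison. Finally, $|\xi|\le2^{n+2}$ on $(\tau_n,1-\tau_n)$.
\end{proof}

\begin{lemma}\label{lm:tau}
\begin{itemize}
\item[(i)] If $x\cv y$, then $\tau_n\to0$.
\item[(ii)] Suppose that $y$ is integrable, $\E[y\mid\mathcal{G}]=x$ for a $\sigma$-algebra $\mathcal{G}$, and $|y|\le2^n$ on an event $G\in\mathcal{G}$. Then $\tau_n\le P(G^c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\tau\in(0,1/2)$ and write $C_\alpha(t)=\int(r-t)^+\alpha(dr)$. For large $n$, the mass of $\nu_n$ exceeds that of $\mu_\tau$. We show that $C_{\mu_\tau}\le C_{\nu_n}$ for large $n$. The inequality for the functions $(t-\cdot)^+$ follows by reflection, and together these give $\mu_\tau\preceq\nu_n$.

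Let $t_1=q_x(1-\tau)$, and choose $t_0<t_1$ with $\nu((t_0,\infty))>1-2\tau$. The function $C_{\mu_\tau}$ is finite and continuous, and it vanishes on $[t_1,\infty)$. For $t<t_1$,
\[
C_{\mu_\tau}(t)+\tau(t_1-t)\le C_\mu(t)\le C_\nu(t).
\]
If $C_\nu(t_1)>0$, then $C_{\mu_\tau}<C_\nu$ throughout $[t_0,t_1]$. The continuous functions $C_{\nu_n}$ increase to $C_\nu$, so compactness gives $C_{\mu_\tau}\le C_{\nu_n}$ on $[t_0,t_1]$ for large $n$. If $C_\nu(t_1)=0$, the same conclusion holds, because $C_{\nu_n}=C_\nu$ on $[t_0,t_1]$ for large $n$. Finally, take $n$ so large that also $\nu_n((t_0,\infty))>1-2\tau$. For $t<t_0$,
\[
C_{\nu_n}(t)\ge C_{\nu_n}(t_0)+(1-2\tau)(t_0-t)\ge C_{\mu_\tau}(t_0)+(1-2\tau)(t_0-t)\ge C_{\mu_\tau}(t).
\]

(ii) We may assume that $\tau=P(G^c)<1/2$. Let $\alpha=P(\{x\in\cdot\}\cap G)$. Jensen's inequality gives $\alpha\preceq P(\{y\in\cdot\}\cap G)\le\nu_n$. For every open half-line $H$,
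\[
\mu_\tau(H)\le(\mu(H)-\tau)^+\le\alpha(H).
\]
Also, $\mu_\tau$ has no more mass than $\alpha$. Integrating these tail inequalities gives $\mu_\tau\preceq\alpha$, and so $\mu_\tau\preceq\nu_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rep}}

(i) $\Rightarrow$ (ii). In the finite case, use Lemma \ref{lm:finite} and (\ref{eq:triple}). In the nonatomic case, use Lemmas \ref{lm:tau}(i) and \ref{lm:stack}. If $y$ is bounded, then so is $x$, by (\ref{eq:order}). Lemma \ref{lm:bounded}, with $a=q_x$ and $b=q_y$, then gives a bounded comparison with $\osc f\le\osc y$.

(ii) $\Rightarrow$ (iii). This follows from the inclusions among contracts.

(iii) $\Rightarrow$ (i). This direction is classical. By Tonelli's theorem,
\[
\E(t-w-f)^+=\int_\R P(w\le c,f\le t-c)\,dc,\qquad\E(w+f-t)^+=\int_\R P(w>c,f>t-c)\,dc.
\]
When $f\trianglerighteq_w g$, both integrands weakly increase if $f$ is replaced by $g$. This gives (\ref{eq:order}).\hfill$\square$

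\subsection{Proof of Theorem \ref{th:two}}

Take $(x,\ell,r)$ as in the preamble. Conditionally on this triple, define $z$ by the first rule that applies:
\begin{enumerate}
\item if $x-\ell\ge1$ and $r-x\ge1$, put $z=x$;
\item if $x-\ell\le2$ and $r-x\le2$, split $x$ onto $\{\ell,r\}$;
\item if $x-\ell<1$ and $r-x>2$, split $x$ onto $\{\ell,x+1\}$;
\item if $r-x<1$ and $x-\ell>2$, split $x$ onto $\{x-1,r\}$.
\end{enumerate}
The cases are exhaustive. We have $|z-x|\le2$ and $\E[z\mid x,\ell,r]=x$. Moreover, $z\in[\ell,r]$, and $z$ is either an endpoint or at distance at least $1$ from both endpoints.

Given $\mathcal{G}=\sigma(x,\ell,r,z)$, split $z$ onto $\{\ell,r\}$. Conditionally on $(x,\ell,r)$, the outcome takes values in $\{\ell,r\}$ and has mean $x$. It therefore has the law of $y$, and we call it $y$.

Write $T(t)=\E[\,|y|;|y|>t\,]$. For $h\in\{x,z\}$ and $t\ge1$, Markov's and Jensen's inequalities give
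\begin{equation}\label{eq:markov}
P(|h|>2t)\le\E(|h|-t)^+\le\E(|y|-t)^+\le T(t).
\end{equation}
Let $R=2^n$ with $n\ge2$. On $\{|x|\le R/2\}$ we have $|z|\le R$. So Lemma \ref{lm:tau}(ii) and (\ref{eq:markov}) give $\tau_n(x,z)\le T(R/4)$.

Next, let $G=\{P(|y|>R\mid\mathcal{G})=0\}$. On $G^c\cap\{|z|\le R\}$, the point $z$ is not an endpoint, and some endpoint $e$ satisfies $|e|>R$. The other endpoint is at a distance $d\ge1$ from $z$. Hence $e$ is selected with probability
\[
\frac{d}{d+|e-z|}\ge\frac1{1+|e-z|}\ge\frac1{3|e|}.
\]
Thus $\E[\,|y|1_{\{|y|>R\}}\mid\mathcal{G}]\ge1/3$ on that event. By Lemma \ref{lm:tau}(ii) and (\ref{eq:markov}),
\[
\tau_n(z,y)\le P(G^c)\le P(|z|>R)+3T(R)\le4T(R/4).
\]

Both sequences tend to zero. Lemma \ref{lm:stack} gives two comparisons whose policies satisfy $P(|f|>2^{n+2})\le8T(2^{n-2})$ for all $n\ge2$. Given $t\ge1$, choose $n\ge2$ with $2^{n-3}<t\le2^{n-2}$ to obtain (\ref{eq:tail}).

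For the last claim we may assume $y\neq0$, so that $T(t)=\E|y|\,P(y^*>t)$. By (\ref{eq:tail}), (\ref{eq:markov}), and Lemma \ref{lm:domain}(i), a stable domain that contains $y$ also contains $z$ and both policies. In each comparison it then contains $g\eqd f$ and $w=(w+f)-f$.\hfill$\square$

\subsection{Proof of Theorem \ref{th:weak}}

(i) $\Rightarrow$ (ii). Weak risk aversion implies propensity to full insurance, because $w+f$ is then a constant and $w+f\cv w+g$ by Theorem \ref{th:rep}.

For the converse, let $\gamma\cv y$ with $\gamma$ constant and $y\in\F$. In an insurance comparison for $(\gamma,y)$ we have $w+f=\gamma$, so the policy is a full insurance. It is therefore enough to find such a comparison in $\F$. If $\F=\Ls^0$, which includes the finite case, use Theorem \ref{th:rep}. Otherwise $y$ is integrable, and we may assume that $\gamma=\E[y]=0$ and $m=\E[y^+]>0$. Draw $(\ell,r)$ from (\ref{eq:twopoint}), with $\kappa$ the law of $y$. Since $r-\ell\le2\max\{|\ell|,r\}$, Lemma \ref{lm:tau}(ii) gives
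\[
\tau_n(0,y)\le P(\max\{|\ell|,r\}>2^n)\le\frac2m\,\E[\,|y|;|y|>2^n\,].
\]
By Lemmas \ref{lm:stack} and \ref{lm:domain}(i), there is a comparison in $\F$.

(ii) $\Rightarrow$ (i). We may assume that $P$ is nonatomic. Let $\mathcal{D}$ be the set of payoffs distributed as $\gamma+\xi-\eta$ for some $\gamma\in\R$ and some $\xi\eqd\eta$ in $\F$. (MMWW use similar sets to deduce their Lemma 1 from their Theorem 1.) Consider the risk preference with utility $0$ on $\mathcal{D}$ and $1$ elsewhere. If $f=-w-\pi$ and $g\eqd f$, then both $w+f=-\pi$ and $w+g=-\pi+g-f$ lie in $\mathcal{D}$. So this preference is propense to full insurance, and by (ii) it is weakly risk averse.

Let $h\in\F$ with $0<\E|h|<\infty$. Since $\E|h|\succsim|h|$, we have $|h|\in\mathcal{D}$, say $|h|\eqd\gamma+\xi-\eta$. Then $\eta\le\xi+c$ with $c=|\gamma|$. Lemma \ref{lm:flux} gives, for $t\ge0$,
\[
\tfrac12\,\E[\,|h|;|h|>4t+2c\,]\le\E(|h|-c-2t)^+\le\E(\xi-\eta-2t)^+\le c\,P(|\xi|>t-c).
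\]
By Lemma \ref{lm:domain}(i), $h^*\in\F$.\hfill$\square$

\subsection{Proofs of Propositions \ref{pr:simple}--\ref{pr:one}}

\begin{lemma}\label{lm:block}
Let $(w,f,g)$ be an integrable insurance comparison for $(x,y)$, and choose $v$ so that $w=q_w(v)$.\footnote{Such a $v$ exists; see F\"ollmer and Schied (2016, Lemma A.32).} Then $w+f=q_x(v)$. Suppose that $\int_0^uq_x=\int_0^uq_y$ for $u=u_1$ and for $u=u_2$, where $0\le u_1<u_2\le1$. Then, conditionally on $\{u_1<v<u_2\}$, we have $g\eqd f$ and $w+g\eqd q_y(v)$.
\end{lemma}

\begin{proof}
Both $w+f$ and $-f$ are increasing functions of $w$, so they equal $q_x(v)$ and $q_{-f}(v)$. Recall that if $h$ is integrable and $P(E)=u$, then $\E[h;E]\ge\int_0^uq_h$. Equality holds only if the law of $h$ on $E$ is that of $q_h$ on $(0,u)$. For $E=\{v<u\}$, apply this to $w+g$ and to $-g$:
\[
\int_0^uq_y\le\E[w+g;E]\le\E[w+f;E]=\int_0^uq_x.
\]
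For $u\in\{u_1,u_2\}$ both inequalities are equalities, and this identifies the laws of $w+g$ and of $g$ on $E$. Subtract the laws for $u_1$ from those for $u_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:simple}(i)]
For $n\ge1$, let $B_n=(2^{-n},2^{-n+1})$ and let $q_x=4^{-n}$ on $B_n$. Let $q_y$ equal $\frac12\,4^{-n}$ on the left half of $B_n$ and $\frac32\,4^{-n}$ on the right half. Both functions are increasing, $x\cv y$, and their integrals over each $B_n$ agree.

Call an insurance comparison \emph{elementary} if it lies in $\F$ and its schedule $I$ has finitely many linear pieces. We claim that no finite chain $x=h_0,h_1,\dots,h_N=y$ has an elementary comparison for each pair $(h_j,h_{j+1})$.

In such a chain $x\cv h_j\cv y$, so all the $q_{h_j}$ have the same integral over each $(0,2^{-n})$. Suppose that $q_{h_j}$ is constant on $B_n$. Its value there is $4^{-n}$, so $w+I(-w)=4^{-n}$ on $\{v\in B_n\}$, in the notation of Lemma \ref{lm:block}. The map $t\mapsto t+I(-t)$ has only finitely many level sets with more than one point. Hence, apart from finitely many $n$, the risk $w$ is constant on $\{v\in B_n\}$, and so is $f$. Lemma \ref{lm:block} then gives $g=f$ on this event, and shows that $q_{h_{j+1}}$ is constant on $B_n$. By induction, $q_y$ is constant on all but finitely many $B_n$. This is false, and the claim follows.

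Let $\mathcal{A}$ consist of the $h\in\F$ such that a finite chain of elementary comparisons leads from some translate $h+c$ to $y$. Put $V(h)=\E[h]+1_{\mathcal{A}}(h)$. This utility is law invariant and satisfies $V(h+c)=V(h)+c$. In an elementary comparison, $w+g\in\mathcal{A}$ implies $w+f\in\mathcal{A}$, and so $V(w+f)\ge V(w+g)$. The trivial comparison with $f=g=0$ shows that $y\in\mathcal{A}$. Since chains preserve the mean, the claim shows that $x\notin\mathcal{A}$. Thus $V(x)<V(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:simple}(ii)]
Let $h$ equal constants $c\le c'$ on disjoint and equally likely events $A$ and $B$, and let $\delta>0$. Then
\begin{equation}\label{eq:transfer}
h\succsim h-\delta1_A+\delta1_B.
\end{equation}
We recall the constructions of MMWW. Put $w=h+\xi$ and $f=-\xi$, and let $g$ be $f$ with its values on $A$ and $B$ exchanged. If $\xi=\delta1_{B\cup\{h>c'\}}$, then $f=\min\{(c'+\delta-w)^+,\delta\}-\delta$ is a deductible-limit insurance. If $c<c'$ and $\xi=\delta h/(c'-c)$, then $f$ is a proportional insurance. In both cases $w+g$ is the right-hand side of (\ref{eq:transfer}). For proportional insurance with $c=c'$, start from $h-\varepsilon1_A+\varepsilon1_B$ and let $\varepsilon\downarrow0$.

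Next, let $x\cv y$ be bounded with values in $\varepsilon\mathbb{Z}$. Partition $(0,1)$ into finitely many intervals, called cells, on which $q_x$ and $q_y$ are constant. Form two lists of cells, ordered from left to right. The first repeats each cell $(q_x-q_y)^+/\varepsilon$ times, and the second $(q_y-q_x)^+/\varepsilon$ times. The lists have the same total length. Cut their intervals to obtain lists $A_1,\dots,A_N$ and $B_1,\dots,B_N$ in which $A_i$ and $B_i$ have equal length. The inequalities $\int_0^uq_x\ge\int_0^uq_y$ imply that the cell of $A_i$ precedes that of $B_i$.

Starting from $q_x$, subtract $\varepsilon$ on $A_i$ and add $\varepsilon$ on $B_i$, for $i=1,\dots,N$. This ends at $q_y$. At each stage the current step function is at most $q_x$ on $A_i$ and at least $q_x$ on $B_i$. After a further finite subdivision, each stage is therefore a sequence of moves (\ref{eq:transfer}). Hence $x\succsim y$.

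For general bounded $x\cv y$, split each value onto the two adjacent points of $\varepsilon\mathbb{Z}$. This preserves $\cv$, because the linear interpolation of a convex function on a grid is convex. It also moves quantiles by at most $\varepsilon$. Letting $\varepsilon\downarrow0$ gives $q_x(v)\succsim q_y(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:Lp}]
Let $\mathcal{A}$ be the set of $h\in\Ls^p$ that are bounded below and have no finite moment of order greater than $p$. It is nonempty, law invariant, and invariant under adding constants. Put $V(h)=\E[h]+1_{\mathcal{A}}(h)$. For $h\in\mathcal{A}$ we have $V(h)>V(\E[h])$, so weak risk aversion fails.

To prove propensity to hedging, let $w,f,g\in\Ls^p$ with $f\trianglerighteq_w g$, and suppose that $y=w+g\in\mathcal{A}$. We must show that $x=w+f\in\mathcal{A}$. Choose $c>0$ with $y\ge-c$. Since $x\cv y$, also $x\ge-c$. Suppose that $x\in\Ls^{p_1}$ for some $p_1>p$. Put $p_2=1+p(1-1/p_1)$, which exceeds $p$, and $\psi(t)=\sgn(t)|t|^{p_2}$. We have $f-g=x-y\le|x|+c$. By the first claim of Lemma \ref{lm:flux},
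\begin{align*}
2^{1-p_2}\,\E\big[((g-f)^+)^{p_2}\big]&\le\E(\psi(g)-\psi(f))^+=\E(\psi(f)-\psi(g))^+\\
&\le p_2\,\E\big[(|x|+c)(|f|+|g|)^{p_2-1}\big].
\end{align*}
The last term is finite by H\"older's inequality, since $1/p_1+(p_2-1)/p=1$. As $-c\le y\le x+(g-f)^+$, the payoff $y$ has a moment of order $\min\{p_1,p_2\}>p$. This contradicts $y\in\mathcal{A}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:one}]
Define $t_1=1$, $L_n=e^{2t_n}$, $t_{n+1}=t_n+L_n+2$, and $\varepsilon_n=e^{-L_n}$. Let $x=t_n$ with probability $m_n$ proportional to $e^{-t_n}$. Obtain $y$ by splitting each $t_n$ onto $\{t_n-\varepsilon_n,t_n+L_n\}$. Then $x\cv y$, and both payoffs are in $\mathcal{M}^\infty$, because
\[
\E[y^p]\le\sum_nm_nt_n^p+\sum_nm_n\varepsilon_n(2L_n)^p<\infty\qquad\forall p\ge1.
\]
Suppose that an insurance comparison for $(x,y)$ has an integrable policy. Then $w$ and $g$ are integrable too. The intervals $[t_n-\varepsilon_n,t_n+L_n]$ are disjoint, so Lemma \ref{lm:block} applies to each event $E_n=\{w+f=t_n\}$. Given $E_n$, we have $g\eqd f$, and $g-f$ equals $L_n$ with probability $\varepsilon_n/(L_n+\varepsilon_n)$ and $-\varepsilon_n$ otherwise. Apply Lemma \ref{lm:flux} conditionally on $E_n$, with $\xi=-f$, $\eta=-g$, $c=\varepsilon_n$, and $t=L_n/4$:
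\[
P(|f|>L_n/4-1\mid E_n)\ge\frac{L_n}{2(L_n+\varepsilon_n)}\ge\frac14.
\]
Thus $\E|f|\ge\frac14\sum_nm_n(L_n/4-1)=\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:comp}}

The implications (i) $\Rightarrow$ (v) $\Rightarrow$ (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) follow as in Theorem \ref{th:strong}. Assume (ii), and let $x\cv y$. There are a payoff $z$ and insurance comparisons in the domain for $(x,z)$ and $(z,y)$. When Theorem \ref{th:rep} is used, take $z=x$ and a zero policy in the first comparison. We compose the two steps as MMWW compose spreads.

By monotonicity, $\rho_\rB(k,h)\ge\rho_\rA(k,h)$ is equivalent to $k\succsim_\rA h-\rho_\rB(k,h)$. Put $c=\rho_\rB(y,z)$. By (ii),
\[
y\sim_\rB z-c\quad\text{and}\quad y\succsim_\rA z-c.
\]
Raising the premium by $c$ turns a comparison for $(x,z)$ into one for $(x-c,z-c)$. So, with $c'=\rho_\rB(z-c,x-c)$,
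\[
z-c\sim_\rB x-c-c'\quad\text{and}\quad z-c\succsim_\rA x-c-c'.
\]
By transitivity, $\rho_\rB(y,x)=c+c'$ and $y\succsim_\rA x-c-c'$. Hence $\rho_\rB(y,x)\ge\rho_\rA(y,x)$.\hfill$\square$

\end{document}
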